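# THE ARGUMENT PRINCIPLE AND HOLOMORPHIC EXTENDIBILITY: A PROOF BY COUNTING DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $D$ be a bounded plane domain whose boundary is made of $n$ disjoint Jordan curves. A theorem of Globevnik says that a continuous function $f$ on $bD$ extends holomorphically through $D$ precisely when no function $f+g$, $g\in A(D)$, has negative winding number along $bD$. We give a short proof. By Runge's theorem, a space of real functions built from $f$ and $A(D)$ has codimension at least $n$, while its subspace built from $A(D)$ alone has codimension at most $n$. The two spaces therefore coincide, and this forces the harmonic extension of $f$ to be holomorphic.

## 1. Introduction and the main result

The description of holomorphic boundary values by winding numbers grew out of the work of H. Alexander and J. Wermer [AW] on boundaries of varieties. For a continuous function $f$ on the unit circle, E. L. Stout [S] showed that extendibility is decided by the winding numbers of the functions $Q(z,f(z))$, with $Q$ a polynomial. For smooth $f$, Wermer [W] reduced the test functions to the sums $f+P$, with $P$ a polynomial in $z$. J. Globevnik [Gl1] removed the smoothness assumption, and D. Khavinson [K] gave a simpler proof of this result for the disc. In [Gl2] Globevnik passed to multiply connected domains, and it is this theorem that we reprove.

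Throughout, $D\subset\mathbb C$ is a bounded domain whose boundary is the union of pairwise disjoint simple closed curves $\Gamma_1,\dots,\Gamma_n$. No smoothness is assumed. We write $A(D)$ for the algebra of functions continuous on $\overline D$ and holomorphic on $D$. If $\varphi$ is continuous and zero-free on $bD$, then $2\pi\mathcal W(\varphi)$ denotes the change of its argument along the positively oriented boundary.

**THEOREM 1.1** [Gl2] *For a continuous function $f\colon bD\to\mathbb C$ the following are equivalent:*

*(i) $f$ is the restriction of a function in $A(D)$;*

*(ii) $\mathcal W(f+g)\ge 0$ for every $g\in A(D)$ such that $f+g$ has no zero on $bD$.*

That (i) implies (ii) is the argument principle, so only the converse needs proof.

Three ideas below are taken from [Gl2]: to study the real part of $(z-a)(f+g)$ for $a\in D$, to use functions that are constant on each boundary curve, and to recognize a harmonic function as holomorphic when its product with $z$ is harmonic. The first goes back, through [Gl1], to P. J. Cohen's proof [C] of Wermer's maximality theorem.

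The proof in [Gl2] maps $D$ onto a domain bounded by circles and inverts the period matrix of the harmonic measures, in order to correct $(z-a)f$ by an explicit constant on each curve. Its central lemma shows, by analytic continuation in $a$ and a case analysis, that for some $a$ *all* $n$ constants are nonzero. Boundary regularity of conjugate functions then settles the case of smooth $f$, and a further approximation handles continuous $f$. The variant in [Gl4] relies on the same central lemma. The proof for Riemann surfaces in [Gl3] removes periods by a linear dependence argument, but needs the stronger hypothesis $\mathcal W(hf+g)\geq0$ for $g,h\in A(D)$. An extension to more general plane domains is in [Gl6]. (I know [K] only from the account in [Gl5], and [Gl6] only from its abstract.)

The new point here is that, by Runge's theorem, *one* nonzero constant is enough. The constants then never have to be computed, and a dimension count finishes the proof. It works for every $a$ and directly for continuous $f$. Circular domains, smoothness up to the boundary, the period matrix and the central lemma of [Gl2] are not needed.

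## 2. Preliminaries

Each $\Gamma_k$ divides the Riemann sphere into two Jordan domains: $D_k$, which contains $D$, and $\Omega_k$. The complement of $D$ is the disjoint union of the sets $\overline{\Omega_k}$. Let $\Delta$ be the open unit disc and put $Z(z)=z$. We use the following textbook facts.

**(A)** *The Dirichlet problem* [Ra, Ch. 4]. A continuous function $u$ on $bD$ has a unique continuous extension $\mathcal H(u)$ to $\overline D$ that is harmonic on $D$. The map $\mathcal H$ is linear, commutes with taking real parts, and satisfies $|\mathcal H(u)|\le\max|u|$.

**(B)** *The Riemann–Carathéodory theorem* [P, Ch. 2]. For each $k$ there is a homeomorphism $\Phi_k\colon\overline{D_k}\to\overline\Delta$ that is conformal on $D_k$.

**(C)** *Cauchy's theorem and formula* [A, Ch. 4]. A real harmonic function $v$ on $D$ is the real part of a holomorphic function if the $n-1$ periods of $-v_y\,dx+v_x\,dy$ around the holes of $D$ vanish. Every holomorphic function $G$ on $D$ is a sum $G_1+\dots+G_n$ with $G_k$ holomorphic on $D_k$. (Take for $G_k(z)$ the Cauchy integral of $G$ over the curve $|\Phi_k|=r$, with $r<1$ close enough to $1$.)

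**(D)** *Runge's theorem* [Ru, Ch. 13]. Let $K\subset\mathbb C$ be compact, and suppose that each component of its complement in the sphere contains a point outside $\overline D$. Then every function holomorphic near $K$ is a uniform limit on $K$ of rational functions with no poles in $\overline D$.

## 3. Real parts of functions vanishing at a point

Fix $a\in D$. Let $C_{\mathbb R}(bD)$ be the space of real continuous functions on $bD$ with the sup norm, and define the subspace
$$
E=\text{the closure in } C_{\mathbb R}(bD)\text{ of }\ \{\Re[(Z-a)g]\colon\ g\in A(D)\}.
$$
The functions $\Re[(Z-a)g]$ are harmonic on $D$ and vanish at $a$, so by (A)
$$
\mathcal H(u)(a)=0\qquad(u\in E).\tag{3.1}
$$
The first lemma is a form of a classical theorem of J. L. Walsh [Wa]. We include its proof.

**LEMMA 3.1** *The codimension of $E$ in $C_{\mathbb R}(bD)$ is at most $n$.*

**Proof.** It suffices to show that $E$ contains every $u\in C_{\mathbb R}(bD)$ satisfying the following $n$ real linear conditions: $\mathcal H(u)(a)=0$, and the $n-1$ periods in (C) vanish for $v=\mathcal H(u)$.

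For such $u$, (C) gives $\mathcal H(u)=\Re(G_1+\dots+G_n)$ on $D$, with $G_k$ holomorphic on $D_k$. The functions $G_j$, $j\neq k$, are holomorphic near $\Gamma_k$, so $\Re G_k$ extends continuously to $\overline{D_k}$. Thus $\Re G_k\circ\Phi_k^{-1}$ extends continuously to $\overline\Delta$, and is the uniform limit of its dilations. Consequently the functions
$$
S_r(z)=\sum_{k=1}^n G_k\bigl(\Phi_k^{-1}(r\Phi_k(z))\bigr)\qquad(z\in\overline D,\ 0<r<1),
$$
which belong to $A(D)$, satisfy $\Re S_r\to\mathcal H(u)$ uniformly on $\overline D$ as $r\to1$. In particular $\Re S_r(a)\to0$, so $\Re[S_r-S_r(a)]\to u$ uniformly on $bD$. Since $S_r-S_r(a)\in(Z-a)A(D)$, we get $u\in E$. ∎

**LEMMA 3.2** *For each $j$ there is a function $v_j\in E$ that is positive on $bD\setminus\Gamma_j$.*

**Proof.** Let $K=\{a\}\cup(bD\setminus\Gamma_j)$. Its complement is the union of the connected sets $(D\setminus\{a\})\cup\overline{\Omega_j}$ and $\Omega_k$, $k\ne j$, each of which contains points outside $\overline D$. Apply (D) to the function equal to $0$ near $a$ and to $1$ near $bD\setminus\Gamma_j$. We obtain $R\in A(D)$ with $|R(a)|<1/2$ and with $|R-1|<1/2$ on $bD\setminus\Gamma_j$. Take $v_j=\Re[R-R(a)]$. ∎

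## 4. Proof of Theorem 1.1

Assume (ii). Fix $a\in D$, let $E$ be as in Section 3, and put
$$
F=\text{the closure in } C_{\mathbb R}(bD)\text{ of }\ \{\Re[(Z-a)(\lambda f+g)]\colon\ \lambda\in\mathbb C,\ g\in A(D)\}.
$$
This is a real linear space containing $E$. Let $L$ be the $n$-dimensional space of real functions on $bD$ that are constant on each $\Gamma_k$.

*Step 1. Every function in $F$ has a zero.* Suppose not. The zero-free functions form an open subset of $C_{\mathbb R}(bD)$, so some $\varphi=(Z-a)(\lambda f+g)$ has a zero-free real part. Then $\varphi$ maps each $\Gamma_k$ into the open right or left half-plane, and so $\mathcal W(\varphi)=0$. As $\mathcal W(Z-a)=1$, it follows that
$$
\mathcal W(\lambda f+g)=-1 .
$$
For $\lambda=0$ this contradicts the argument principle. For $\lambda\ne0$ it gives $\mathcal W(f+g/\lambda)=-1$, which contradicts (ii).

*Step 2. $F\cap L=\{0\}$.* Suppose that $c\in F\cap L$ is nonzero on some $\Gamma_j$, and consider $c+\varepsilon v_j\in F$, with $v_j$ from Lemma 3.2. If $\varepsilon>0$ is small, this function has no zero on the curves where $c\neq0$, and these include $\Gamma_j$. On the remaining curves it equals $\varepsilon v_j>0$. This contradicts Step 1.

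*Step 3. $\mathcal H(f)$ is holomorphic.* By Step 2 the codimension of $F$ is at least $n$. By Lemma 3.1 the codimension of $E\subset F$ is at most $n$. Hence $F=E$. In particular, the real and imaginary parts of $(Z-a)f$ lie in $E$, and (3.1) gives
$$
\mathcal H(Zf)(a)=a\,\mathcal H(f)(a).
$$
Since $a\in D$ was arbitrary, $Z\mathcal H(f)=\mathcal H(Zf)$ is harmonic on $D$. Therefore
$$
0=\frac{\partial^2}{\partial z\,\partial\bar z}\bigl[z\,\mathcal H(f)\bigr]
=\frac{\partial\mathcal H(f)}{\partial\bar z}+z\,\frac{\partial^2\mathcal H(f)}{\partial z\,\partial\bar z}
=\frac{\partial\mathcal H(f)}{\partial\bar z}\qquad\text{on }D .
$$
So the extension $\mathcal H(f)$ of $f$ belongs to $A(D)$, which is (i). ∎
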